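\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mW}{\mathbf{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Short Proof of the Iteration Bound for\\ Overconstrained $p$-Norm Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambulapati, Liu and Sidford showed that for $\mA\in\R^{n\times d}$ and $p\ge2$, the problem $\min_x\|\mA x-b\|_p$ can be solved to high precision with $\widetilde O_p(d^{\frac{p-2}{3p-2}})$ linear systems in matrices $\mA^\top\mD\mA$, where $\mD$ is positive and diagonal. We give a short, self-contained proof of this theorem, with quadratic dependence on $p$.

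Our algorithm keeps an iterate and an anchor point. Each iteration solves one least squares problem, whose solution either lowers the objective or brings the anchor closer to the optimum in a fixed Euclidean norm. Counting the two outcomes gives the bound. No residual problem, energy boosting, momentum or line search is involved. The Euclidean norm comes from a one-line randomized iteration, analyzed by a doubling argument.
\end{abstract}

\section{Introduction}

We study how many weighted least squares problems are needed to minimize an $\ell_p$ norm.

\begin{definition}[$\ell_p$ regression]
The input is a matrix $\mA\in\R^{n\times d}$ of rank $d$, a vector $b\in\R^n$, and $p\ge2$. For $\eps\in(0,1)$, a point $x\in\R^d$ is \emph{$\eps$-accurate} if
\[
\|\mA x-b\|_p\le(1+\eps)\min_{x'\in\R^d}\|\mA x'-b\|_p .
\]
\end{definition}

Adil, Kyng, Peng and Sachdeva \cite{AKPS19} found such a point with $\widetilde O_p(n^{\frac{p-2}{3p-2}})$ linear system solves. Here $\widetilde O_p$ suppresses functions of $p$ and powers of $\log(n/\eps)$. The main theorem of Jambulapati, Liu and Sidford \cite[Theorem 1]{JLS22} replaces $n$ by $d$. The proofs of that theorem known to us pass through either width reduction or Monteiro--Svaiter acceleration. We show that an elementary counting argument is enough.

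\subsection{Our Results}

We use the model of \cite{JLS22}: arithmetic is over the reals and linear systems are solved exactly. Write $\T_\mA$ for the cost of one \emph{solve}, meaning one system in $\mA^\top\mD\mA$ with $\mD$ positive and diagonal, together with $O(1)$ products with $\mA,\mA^\top$ and $O(n)$ scalar operations. We assume $n\ge2$, and ``whp.'' means with probability at least $1-n^{-C}$ for any prescribed constant $C$.

\begin{theorem}[High precision $\ell_p$ regression for $p\ge2$]\label{thm:main}
A randomized algorithm finds an $\eps$-accurate point whp.\ using
\[
O\Big(p\,(d\log n)^{\frac{p-2}{3p-2}}\,\big(p\log n+\log(1/\eps)\big)\Big)
\]
solves. In particular, its running time is $\widetilde O_p(d^{\frac{p-2}{3p-2}}\cdot\T_\mA)$.
\end{theorem}

This is Theorem 1 of \cite{JLS22} for all $p\ge2$. The dependence on $p$ is $p^2$, compared with $p^{O(p)}$ and $p^{11/3}$ for the two algorithms given there. The proof uses only calculus, H\"older's and Markov's inequalities, and basic facts about Gaussians. The separate theorems of \cite{JLS22} on $p=\infty$ and $p<2$ are not our subject.

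\subsection{Previous Work}

\paragraph{Width reduction.}
The first proof in \cite{JLS22} follows \cite{CKMST11,AKPS19}. It reduces to a constrained residual problem by iterative refinement, runs multiplicative weights on that problem, and bounds two coupled potentials using an energy increase lemma. Ene, Nguyen and Vladu gave a lighter reweighting scheme for the $n$-dependent bound \cite{ENV25a}, which still uses a residual solver and an energy invariant. They also obtained $d^{1/3}$-type bounds for $\ell_\infty$ regression and quasi-self-concordant objectives \cite{ENV25b}. From this line of work we take the idea of balancing two kinds of step. Our second kind of step and its potential are different.

\paragraph{High-order acceleration.}
The second proof in \cite{JLS22} invokes the acceleration theorem of \cite{BJLLS19}. It implements the proximal oracle through Hessian stability, an inner iterative method, and a binary search. The search inside the acceleration scheme can be removed \cite{CHJJS22,ABJS24}. Manoj and Patel \cite{MP26} use this to prove a block generalization of the theorem, again with an inner solver for each proximal problem.

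\paragraph{Lewis weights.}
Comparing $\ell_p$ with a reweighted $\ell_2$ norm on a subspace goes back to Lewis \cite{Lew78}. Using this comparison to reduce the iteration count for $\ell_p$ regression is the central idea of \cite{JLS22}, and we keep it. Suitable weights were previously computed by a fixed-point iteration, analyzed through log-convexity and averaging \cite{Lee16,CCLY19,JLS22} or through a contraction in KL divergence \cite{Pad26}. We use a monotone variant, which loses a factor $\log n$ in total weight but needs neither argument. It combines random estimates of leverage scores \cite{SS11} with doubling in the style of \cite{Cla95}.

\paragraph{Proximal methods.}
Choosing between a ``serious'' and a ``null'' step after minimizing a regularized lower model is the pattern of bundle methods \cite{Kiw90}, although there the proximal center moves on serious steps and ours moves on null steps. Our distance estimate is the standard one for composite mirror descent \cite{DSST10}. Telescoping it across changing subproblems resembles gradient sliding \cite{Lan16}. Damped steps towards the minimizer of a global second-order lower model appear in \cite{DN20}. What we contribute is the combination in Algorithm~\ref{alg:halve} and the resulting short proof.

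\subsection{Our Approach}

Suppose the current residual $y$ has error between $1/2$ and $1$ in the objective $\|\cdot\|_p^p$, and let $y_\star$ be the optimal residual. The usual reweighted least squares model $q_y(h)$ is a global lower bound on the change in the objective, so $q_y(y_\star-y)\le-1/2$. Conversely, suppose we find a direction $h$ with $q_y(h)\le-\Omega(1)$ and $\|h\|_p\le\rho$. A short step along $h$ then gains $\Omega_p(\rho^{-p/(p-1)})$.

We look for such a direction by taking one proximal step from an anchor $v$, in a Euclidean norm that approximates $\ell_p$ within a factor $R=\widetilde O(d^{1/2-1/p})$. If the attempt fails, then the proximal step has reduced the squared distance from the anchor to $y_\star$ by $\Omega(\rho^2)$. Neither $y_\star$ nor the norm changes when $y$ moves, so there are only $O(R^2/\rho^2)$ failures \emph{in total}. Hence
\[
O_p\big(\rho^{p/(p-1)}+R^2/\rho^2\big)
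\]
iterations halve the error. The best $\rho$ makes this $O_p(R^{2p/(3p-2)})=\widetilde O_p(d^{\frac{p-2}{3p-2}})$. In the algorithm, the parameter $c$ plays the role of $1/\rho$.

\subsection{Paper Organization}

Section~\ref{sec:prelim} states two preliminary lemmas, and Section~\ref{sec:alg} proves Theorem~\ref{thm:main} from them. The lemmas are proved in Appendices~\ref{app:weights} and~\ref{app:model}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General Notation}

We work with residuals. Let $\V=\{\mA x-b:x\in\R^d\}$, an affine space whose differences lie in the column space $\im\mA$. Let $f(y)=\|y\|_p^p$, let $y_\star$ minimize $f$ on $\V$, and put $\gap(y)=f(y)-f(y_\star)$. Powers and signs of vectors are taken entrywise, with $0^0=1$.

\subsection{Lewis Weights}

For $w\in\R^n_{>0}$ let $\mW$ be the diagonal matrix with diagonal $w$, and define $\|h\|_w^2=\sum_i w_i^{1-2/p}h_i^2$. H\"older's inequality gives
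\begin{equation}\label{eq:holder}
\|h\|_w^2\le\|w\|_1^{1-2/p}\,\|h\|_p^2\qquad\text{for all }h\in\R^n .
\end{equation}
The only property of Lewis weights that we need is a reverse inequality on $\im\mA$.

\begin{definition}[Dominating weights]
A vector $w\in\R^n_{>0}$ is \emph{dominating} if $\|w\|_1\ge1$ and $\|h\|_p\le\|h\|_w$ for all $h\in\im\mA$.
\end{definition}

\begin{lemma}[Computing dominating weights]\label{lem:weights}
With $O(\log n)$ solves one can compute a vector $w$ that whp.\ is dominating and satisfies $\|w\|_1=O(d\log n)$.
\end{lemma}

\subsection{The Quadratic Model}

For $y,h\in\R^n$ define
\[
q_y(h)=\frac p2\sum_{i}|y_i|^{p-2}\big((y_i+h_i)^2-y_i^2\big)
=\sum_i|y_i|^{p-2}\Big(p\,y_ih_i+\frac p2\,h_i^2\Big).
\]
Parts (a) and (b) below are variants of the refinement inequalities of \cite{AKPS19,APS19}. Part (c) is a consequence of Clarkson's inequality \cite{Cla36}.

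\begin{lemma}[Model bounds]\label{lem:model}
For all $y,h\in\R^n$:
\begin{enumerate}
\item[(a)] $q_y(h)\le f(y+h)-f(y)$.
\item[(b)] If $0\le\eta\le\frac1{3p}$, then $f(y+\eta h)-f(y)\le\eta\,q_y(h)+\frac12\big(p\eta\|h\|_p\big)^p$.
\item[(c)] If $y\in\V$ and $\gap(y)\le1$, then $\|y-y_\star\|_p\le2$.
\end{enumerate}
\end{lemma}

\section{Anchored Least Squares Algorithm for Large $p$}\label{sec:alg}

Fix dominating weights $w$ and set
\[
k=\|w\|_1^{\frac{p-2}{3p-2}}\ge1,\qquad c=\frac{k^{1/p-1}}{16},\qquad\gamma=\frac1{512\,pk}.
\]
The theorem follows by repeating one subroutine.

\begin{lemma}[Halving the error]\label{lem:halve}
Given $y\in\V$ with $\gap(y)\le1$, Algorithm~\ref{alg:halve} returns a point of $\V$ with gap at most $1/2$, using $\lceil513\,pk\rceil$ solves.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $w$ by Lemma~\ref{lem:weights} and assume that it succeeds, so $k=O((d\log n)^{\frac{p-2}{3p-2}})$. Let $y_0$ minimize $\|\cdot\|_2$ on $\V$, which takes one solve. If $y_0=0$ it is optimal. Otherwise,
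\[
\gap(y_0)\le f(y_0)\le\|y_0\|_2^p\le\|y_\star\|_2^p\le n^{p/2}f(y_\star).
\]
Given a point $y$ and a bound $E\ge\gap(y)$, divide $b$ and $y$ by $E^{1/p}$, apply Lemma~\ref{lem:halve}, and scale back. The weights do not depend on $b$, so this yields a point with gap at most $E/2$. Start from $y_0$ with $E=f(y_0)$, and repeat $\lceil\frac p2\log_2n+\log_2\frac1\eps\rceil$ times, halving $E$ each time. The final point $y$ has $\gap(y)\le\eps f(y_\star)$, so $\|y\|_p\le(1+\eps)\|y_\star\|_p$. One more solve recovers $x$ from $\mA x=y+b$.
\end{proof}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\textsc{Halve}(\mA,b,w,y)$}\label{alg:halve}
$v\gets y$\;
\For{$\lceil513\,pk\rceil$ iterations}{
  $u\gets\sign(v-y)\,|v-y|^{p-1}/\|v-y\|_p^{p-1}$ \quad (and $u\gets0$ if $v=y$)\;
  $z\gets\argmin_{z'\in\V}m(z')$, where $m(z')=q_y(z'-y)+c\,\langle u,z'-y\rangle+8c^2\|z'-v\|_w^2$\;
  \eIf{$m(z)\le-1/4$}{
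    $y\gets y+\eta\,(z-y)$, where $\eta=\gamma/|q_y(z-y)|$ \tcp*{progress step}
  }{
    $v\gets z$ \tcp*{anchor step}
  }
}
\Return $y$\;
\end{algorithm}

The points $y,v,z$ always lie in $\V$. The vector $u$ satisfies
\begin{equation}\label{eq:u}
\langle u,v-y\rangle=\|v-y\|_p,\qquad|\langle u,h\rangle|\le\|h\|_p\quad\text{for all }h\in\R^n,
\end{equation}
the latter by H\"older's inequality. The function $m$ has the form $m(z')=z'^\top\mD z'+g^\top z'+\text{const}$, where $g=cu-16c^2\mW^{1-2/p}v$ and $\mD$ is diagonal with entries
\[
\mD_{ii}=\tfrac p2|y_i|^{p-2}+8c^2w_i^{1-2/p}>0 .
\]
Thus $z=\mA x-b$ with $\mA^\top\mD\mA x=\mA^\top(\mD b-g/2)$, and each iteration is one solve. Since $z$ minimizes this quadratic on an affine space containing $y_\star$,
\begin{equation}\label{eq:pyth}
m(y_\star)=m(z)+(y_\star-z)^\top\mD\,(y_\star-z)\ge m(z)+8c^2\|z-y_\star\|_w^2 .
\end{equation}
We analyze the two kinds of step in turn.

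\begin{lemma}[Progress step]\label{lem:progress}
If $m(z)\le-1/4$, then the progress step is well defined and decreases $f(y)$ by at least $\gamma/2$.
\end{lemma}

\begin{proof}
Let $h=z-y$ and $\ell=\|z-v\|_w$. Since $w$ is dominating, $\|z-v\|_p\le\ell$. By \eqref{eq:u} and the triangle inequality,
\[
\langle u,h\rangle\ge\|v-y\|_p-\ell\ge\|h\|_p-2\ell .
\]
As $8s^2-2s\ge-1/8$ for every real $s$, we get
\[
-\tfrac14\ge m(z)\ge q_y(h)+c\|h\|_p-2c\ell+8c^2\ell^2\ge q_y(h)+c\|h\|_p-\tfrac18 .
\]
So $-q_y(h)\ge\frac18+c\|h\|_p$. Therefore $\eta\,q_y(h)=-\gamma$, $\eta\le8\gamma\le\frac1{3p}$, and $\eta\|h\|_p\le\gamma/c$. Lemma~\ref{lem:model}(b) now gives
\[
f(y+\eta h)-f(y)\le-\gamma+\frac12\Big(\frac{p\gamma}{c}\Big)^p=-\gamma+\frac1{2\cdot32^p\,k}\le-\frac\gamma2 ,
\]
where the last step uses $32^p\ge512p$ for $p\ge2$.
\end{proof}

\begin{lemma}[Anchor step]\label{lem:anchor}
Let $\Psi(v)=8c^2\|v-y_\star\|_w^2$. If $\frac12<\gap(y)\le1$ and $m(z)>-1/4$, then $\Psi(z)\le\Psi(v)-1/8$.
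\end{lemma}

\begin{proof}
Lemma~\ref{lem:model}(a) gives $q_y(y_\star-y)\le-\gap(y)<-\frac12$. Lemma~\ref{lem:model}(c) and \eqref{eq:u} give $c\langle u,y_\star-y\rangle\le2c\le\frac18$. Hence $m(y_\star)\le\Psi(v)-\frac38$. By \eqref{eq:pyth}, $\Psi(z)\le m(y_\star)-m(z)\le\Psi(v)-\frac38+\frac14$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
By Lemma~\ref{lem:progress}, $\gap(y)$ never increases. Suppose that the output has gap greater than $1/2$. Then $\frac12<\gap(y)\le1$ throughout, so there are fewer than $1/\gamma=512\,pk$ progress steps.

Initially $v=y$. By \eqref{eq:holder}, Lemma~\ref{lem:model}(c), and the identity $\|w\|_1^{1-2/p}=k^{3-2/p}$, the initial potential is
\[
\Psi(v)\le8c^2\cdot k^{3-2/p}\cdot4=k/8 .
\]
The potential is nonnegative, is unchanged by progress steps, and drops by at least $1/8$ in each anchor step by Lemma~\ref{lem:anchor}. So there are at most $k$ anchor steps. The total number of steps is then less than $513\,pk$, a contradiction.
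\end{proof}

\appendix

\section{Lewis Weight Computation}\label{app:weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Start with $w_i=1/n$ for all $i$, and repeat the update
\[
w\gets w+4(\mP\xi)^2
\]
for $T=\lceil(C+3)\log_{4/3}n\rceil$ rounds. Here $\xi\in\R^n$ is a fresh standard Gaussian vector, and $\mP$ is the orthogonal projection onto the column space of $\mW^{1/2-1/p}\mA$ for the current $w$. Computing $\mP\xi$ is one solve, in $\mA^\top\mW^{1-2/p}\mA$. Clearly $\|w\|_1\ge1$ throughout.

\emph{Covered rows.} Call row $i$ \emph{covered} if $|h_i|\le w_i^{1/p}\|h\|_w$ for all $h\in\im\mA$. The right side is nondecreasing in $w$, so a covered row stays covered. If every row is covered then $w$ is dominating, by the calculation used in \cite{JLS22}:
\[
\|h\|_p^p=\sum_i|h_i|^{p-2}h_i^2\le\|h\|_w^{p-2}\sum_iw_i^{1-2/p}h_i^2=\|h\|_w^p .
\]

\emph{Uncovered rows tend to double.} For $h\in\im\mA$, the vector $s=\mW^{1/2-1/p}h$ is fixed by $\mP$, so $|s_i|=|\langle\mP e_i,s\rangle|\le\sqrt{\mP_{ii}}\,\|s\|_2$. In terms of $h$ this reads $|h_i|\le\sqrt{\mP_{ii}/w_i}\cdot w_i^{1/p}\|h\|_w$. Hence an uncovered row satisfies
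\[
w_i<\mP_{ii}\le1 .
\]
Given the past, $(\mP\xi)_i$ is a centered Gaussian of variance $\mP_{ii}$. A standard Gaussian lies in $(-\frac12,\frac12)$ with probability at most $1/\sqrt{2\pi}<\frac12$. So with probability at least $\frac12$ we have $4(\mP\xi)_i^2\ge\mP_{ii}$, and an uncovered $w_i$ at least doubles.

Let $X_i=1/w_i$ while row $i$ is uncovered, and $X_i=0$ afterwards. Then $X_i$ starts at most $n$, never increases, and shrinks in expectation by a factor $3/4$ per round. An uncovered row has $X_i>1$. By Markov's inequality, row $i$ ends uncovered with probability at most $n(3/4)^T$.

\emph{Total weight.} At the end $\|w\|_1=1+4S$, where $S$ is the sum of $\|\mP\xi\|_2^2$ over all rounds. Given the past, each term is $\chi^2$ with $d$ degrees of freedom, so $\mathbb E\,e^{S/4}=2^{dT/2}$. Markov's inequality gives $\Pr[S>4dT]\le(\sqrt2/e)^{dT}\le(3/4)^T$.

Thus $w$ is dominating and $\|w\|_1\le1+16dT$, except with probability $(n^2+1)(3/4)^T\le n^{-C}$.
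\end{proof}

\section{Additional Proofs}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
(a) The convex function $t\mapsto t^{p/2}$ on $[0,\infty)$ lies above its tangent at $y_i^2$. Evaluate at $(y_i+h_i)^2$ and sum over $i$.

(b) For reals $a,t$ we have $(|a|+|t|)^{p-2}\le3|a|^{p-2}+|pt|^{p-2}$. Indeed, if $|a|\ge(p-1)|t|$ use $(1+\frac1{p-1})^{p-2}\le3$, and otherwise use $|a|+|t|\le p|t|$. Taylor's theorem then gives
\[
|a+t|^p-|a|^p-p|a|^{p-2}at\le\frac{p^2}2(|a|+|t|)^{p-2}t^2\le\frac{3p^2}2|a|^{p-2}t^2+\frac12|pt|^p .
\]
Put $a=y_i$ and $t=\eta h_i$, note that $\frac32p^2\eta^2\le\frac p2\eta$, and sum over $i$.

(c) For reals $a,t$,
\[
\Big|\frac{a+t}2\Big|^p+\Big|\frac{a-t}2\Big|^p\le\Big(\frac{a^2+t^2}2\Big)^{p/2}\le\frac{|a|^p+|t|^p}2 ,
\]
by $\|\cdot\|_p\le\|\cdot\|_2$ in $\R^2$ and by convexity. Sum this over the coordinates of $y$ and $y_\star$. Their midpoint lies in $\V$, so
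\[
f(y_\star)+\Big\|\frac{y-y_\star}2\Big\|_p^p\le\frac{f(y)+f(y_\star)}2 .
\]
Hence $\|(y-y_\star)/2\|_p^p\le\gap(y)/2\le1$.
\end{proof}

\end{document}
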